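# R-Protected Flavoured Soft Leptogenesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reconsider the flavour enhancement of soft leptogenesis at strong washout, $K=m_{\rm eff}/m_*\gg1$. With universal soft terms, the Boltzmann equations used so far give an efficiency that falls at least as fast as $1/K$. They neglect sneutrino–antisneutrino coherence, and so erase an $R$ charge that only the soft terms can violate. Keeping this coherence, we prove that the efficiency tends to a non-zero constant as $K\to\infty$ at fixed $KB^2/\Gamma^2$. This happens for comparably coupled flavours if gaugino masses are negligible, and for any gaugino mass if one flavour is weakly coupled. The enhancement over the earlier equations, including those of R-genesis, thus grows at least linearly with $K$. For thermal initial abundance, the asymmetry maximized over $B$ and the flavour composition scales exactly as $K^{-1/2}$.

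## 1. Introduction

The singlet neutrinos of the seesaw mechanism can generate the baryon asymmetry in their decays [1]. If they are hierarchical, this generically requires masses above about $10^9$ GeV [2], which in supersymmetry is in tension with gravitino bounds. Soft leptogenesis [3,4] works at lower masses. The bilinear term $B$ mixes the singlet sneutrino with its antiparticle, and the phase of the trilinear term $A$ makes the mixing violate CP. Mixing is the only source that survives a complete treatment of quantum statistics [5].

Fong and Gonzalez-Garcia [6] included lepton flavour in this scenario and found an asymmetry up to ${\cal O}(30)$ times the unflavoured one. An enhancement above $10^3$ was later reported for non-universal trilinear terms [7]. The flavoured CP asymmetries on which it rests were recomputed, with a different outcome, in Ref. [8], which also studied trilinear terms as large as $YM$ or larger. For universal soft terms the largest known efficiency is that of R-genesis [9]. There, leptons and sleptons fail to equilibrate at high temperature, which gains up to two further orders of magnitude.

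In Refs. [6–9] the Boltzmann equations (BE) are written for the sneutrino mass eigenstates, and the washout does not depend on $B$. This cannot hold when $B$ is smaller than the width $\Gamma$. The supersymmetric seesaw has an anomaly-free $R$ symmetry [10,11], so the washout of $R$ must vanish with the soft terms.

Here we write equations that respect this symmetry and solve them analytically at strong washout. Three known ideas enter:

- Washout is suppressed by the squared ratio of mass splitting to width when a symmetry is approximately conserved. This was found for lepton number in Ref. [12].
- Fast singlet interactions can convert another charge into $B-L$, as in wash-in leptogenesis [13].
- A weakly coupled flavour can shelter an asymmetry [14].

Sneutrino coherence has been studied for its effect on the CP asymmetry [15,16]. To our knowledge, its effect on the washout has not.

Section 2 derives the BE. Section 3 includes flavour and spectator effects and takes the strong washout limit. Section 4 gives the efficiencies, an upper bound on the asymmetry, and the comparison with earlier work.

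## 2. Coherent Soft Leptogenesis

We keep only the lightest singlet, with
$$
W=\tfrac12MNN+Y_kNL_kH_u,\qquad -{\cal L}_{\rm soft}=AY_k\widetilde N\tilde\ell_kh+\tfrac12BM\widetilde N\widetilde N+{\rm h.c.},
\tag{2.1}
$$
and take $M$, $B$ and $Y_k$ real and non-negative. The width is $\Gamma=M\sum_kY_k^2/4\pi$. We define
$$
K=\frac{\Gamma}{H(M)}=\frac{m_{\rm eff}}{m_*},\quad P_k=\frac{Y_k^2}{\sum_jY_j^2},\quad a=\frac{{\rm Im}A}{M},\quad x=\frac B\Gamma,\quad \kappa=Kx^2,
\tag{2.2}
$$
where $m_*\simeq8\times10^{-4}$ eV.

Assign to the superfields the charges
$$
R(N,H_u,H_d,E^c)=1,\qquad R(L)=0,\qquad R(Q)=\tfrac89,\qquad R(U^c,D^c)=\tfrac19 .
\tag{2.3}
$$
Every superpotential term has $R=2$. The $SU(3)$ and $SU(2)$ anomalies are $6-3(\frac29+\frac{16}9)=0$ and $4-1-3=0$. Thus only soft terms violate $R$.

The slowly evolving charges of the plasma are $R$ and the three $\Delta_k$, defined as one third of the baryon number minus $L_k$. We call their chemical potentials, in units of $T$, $g$ and $\mu_k$. The first is also the gaugino chemical potential.

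### 2.1 The CP asymmetry

We work to first order in $\alpha=A/M$. In the basis $(\widetilde N,\widetilde N^*)$ the mass matrix is $M+\frac B2\sigma_1$. Equation (2.1) gives the following decay channels, with relative amplitudes $e_f$.

| $f$ | $e_f$ | $R_f$ | $\Delta_f$ | $\Gamma_f/\Gamma$ |
|---|---|---|---|---|
| $\tilde\ell_kh$ | $(1,\alpha^*)$ | $+1$ | $-1$ | $P_k(1+\Delta_{BF})/2$ |
| $\tilde\ell_k^*h^*$ | $(\alpha,1)$ | $-1$ | $+1$ | $P_k(1+\Delta_{BF})/2$ |
| $\bar\ell_k\bar{\tilde h}$ | $(1,0)$ | $+1$ | $+1$ | $P_k(1-\Delta_{BF})/2$ |
| $\ell_k\tilde h$ | $(0,1)$ | $-1$ | $-1$ | $P_k(1-\Delta_{BF})/2$ |

Here $\Delta_{BF}(T)$ is the thermal mismatch between scalar and fermion phase space. Our proofs use only $|\Delta_{BF}|\le1$. As in Ref. [6], we drop thermal factors from the total width and from the loop, that is, from the off-diagonal width. The matrices $G_f=(\Gamma_f/\Gamma)\,e_f^\dagger e_f$ then satisfy
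$$
\sum_fG_f=1+{\rm Re}\,\alpha\;\sigma_1+a\,\sigma_2,\qquad \sum_fR_fG_f=\sigma_3,\qquad \sum_{f\in k}\Delta_fG_f=-P_k\Delta_{BF}\,\sigma_3 .
\tag{2.4}
$$

Write the sneutrino density matrix as $\rho=\frac12(\rho_0+\rho_i\sigma_i)$. In free decay,
$$
\dot\rho_2=-\Gamma(\rho_2+x\rho_3+a\rho_0),\qquad \dot\rho_3=\Gamma(x\rho_2-\rho_3).
$$
Integrating from an equal mixture, the $R$ charge released per decay is $\Gamma\int\rho_3\,dt=-\epsilon$, with
$$
\epsilon=\frac{a\,x}{1+x^2}.
\tag{2.5}
$$
This is the known result for initial interaction eigenstates [3,4]. The mass-eigenstate value used in Ref. [6], $\bar\epsilon=4ax/(1+4x^2)$, lies between $\epsilon$ and $4\epsilon$.

Flavour-dependent trilinear terms $A_kY_k$ only replace $A$ by $\sum_kP_kA_k$ in Eq. (2.4). This agrees with Eq. (18) of Ref. [8], and not with Eq. (2.9) of Ref. [7]. Our results therefore cover non-universal terms as well, at first order in $A_k/M$.

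### 2.2 The Boltzmann Equations

We measure abundances in units of $Y_c=15/(4\pi^2g_*)=1.66\times10^{-3}$, and a prime denotes $d/dz$ with $z=M/T$. We include decays and inverse decays, with Maxwell–Boltzmann statistics and kinetic equilibrium for the singlets. The equilibrium abundance of the two sneutrino states and the reaction density are
$$
n=\frac6{\pi^2}z^2{\cal K}_2(z),\qquad \gamma=-zn'=\frac6{\pi^2}z^3{\cal K}_1(z).
\tag{2.6}
$$
We set $n_0=n(0)=12/\pi^2$ and $D=K\gamma/n$.

The standard kinetic equation for mixed particles [17] reads
$$
\rho'=-\frac i2xD\,[\sigma_1,\rho]-\frac D2\sum_f\Big\{G_f,\ \rho-\frac n2(1+R_fg+\Delta_f\mu_k)\Big\}.
\tag{2.7}
$$
The trace of each collision term gives the net rate of decays into $f$, and hence the change in the plasma charges. The fermion $N$ has $R=0$. It only adds $-KP_k\gamma\mu_k$ to $Y_{\Delta_k}'$.

Define $\delta=\rho_0-n$, $\nu_0=\delta/n$, $\nu_{2,3}=\rho_{2,3}/n$ and $u=\nu_3-g$. At first order in $\alpha$ the component $\rho_1$ decouples, and Eq. (2.4) gives
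$$
\begin{aligned}
\delta'&=-D\delta-n',\\
\rho_2'&=-D(\rho_2+x\rho_3+a\delta),\\
\rho_3'&=xD\rho_2-K\gamma\Big(u+\Delta_{BF}\sum_kP_k\mu_k\Big),\\
Y_R'&=K\gamma\Big(u+\Delta_{BF}\sum_kP_k\mu_k\Big)-wg,\\
Y_{\Delta_k}'&=-KP_k\gamma\,(\Delta_{BF}\,u+2\mu_k).
\end{aligned}
\tag{2.8}
$$
The term $wg$ describes $R$ violation by gaugino masses and the other MSSM soft terms. Its rate scales as $m_{\rm soft}^2/T$ [9,11], so we write
$$
w=\chi_0K_gz^2,\qquad K_g=(T_g/M)^3 .
$$
Here $\chi_0$ is the $R$ susceptibility computed below, and $T_g$ is the temperature at which this rate equals $H$. Ref. [11] estimates $T_g\sim5\times10^7\,(m_{\rm soft}/500\,{\rm GeV})^{2/3}$ GeV.

Combining three of Eqs. (2.8) gives the identity
$$
(Y_R+\rho_3+x\rho_2)'=-ax\,D\delta-\kappa\,\gamma\nu_3-wg .
\tag{2.9}
$$
The sneutrinos therefore wash out $R$ with strength $\kappa$ rather than $K$.

A mass-eigenstate treatment gives the sneutrinos no chemical potential. It amounts to using the last two of Eqs. (2.8) with
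$$
\rho_3\to-\bar\epsilon\,\delta .
\tag{2.10}
$$
This is the quasi-static solution of Eqs. (2.8) for $x\gg1$, but for $x\ll1$ it violates Eq. (2.9). Setting also $g=0$ gives the structure of the BE of Ref. [6], with the sign of the source as in Ref. [7]. Keeping $g$ gives R-genesis.

We start from vanishing asymmetries and define the efficiency $\eta$ by
$$
Y_{B-L}(\infty)=\sum_kY_{\Delta_k}(\infty)=-\eta\,\epsilon\,n_0 .
\tag{2.11}
$$
The baryon-to-entropy ratio is $\frac8{23}Y_cY_{B-L}(\infty)$. The initial sneutrino abundance is thermal, $\delta(0)=0$, unless stated otherwise.

## 3. Flavour Effects

To close the BE we need the relation between charges and chemical potentials. We take the sphalerons and all Yukawa interactions, except that of the up quark, to be in equilibrium.

For two charges let $\langle Z,Z'\rangle=\sum Z_iZ_i'$, summed over the light species with weight 2 for complex scalars and 1 for Weyl fermions. With $y$ the hypercharge,
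$$
\begin{gathered}
\langle R,R\rangle=\tfrac{226}3,\qquad \langle R,\Delta_k\rangle=\tfrac{26}3,\qquad \langle\Delta_j,\Delta_k\rangle=9\delta_{jk}+\tfrac43,\\
\langle y,y\rangle=33,\qquad \langle y,R\rangle=16,\qquad \langle y,\Delta_k\rangle=8 .
\end{gathered}
$$
Hypercharge neutrality projects $y$ out of these products.

If higgsino mixing is slow, as in Case I of Ref. [9], one more anomaly-free charge $X$ is conserved and must also be projected out. Its non-zero values on $(H_d,E^c,Q,D^c,U^c_{2,3},U^c_1)$ are $(1,-1,-\frac19,-\frac89,\frac19,\frac{28}9)$. Once $y$ is removed, its products with $(X,R,\Delta_k)$ are $(2422,436,185)/33$.

In both cases $(Y_R,Y_{\Delta_k})=\chi v$, with $v=(g,\mu_k)$ and $\chi$ positive definite:
$$
Y_R=\chi_0\,g+b\sum_j\mu_j,\qquad Y_{\Delta_k}=b\,g+9\mu_k-c\sum_j\mu_j .
\tag{3.1}
$$

| Higgsino mixing | $\chi_0$ | $b$ | $c$ |
|---|---|---|---|
| fast | $2230/33$ | $158/33$ | $20/33$ |
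| slow | $65.197$ | $3.7787$ | $1.0343$ |

At $g=0$ the first row gives $6\mu_k=\frac23Y_{\Delta_k}+\frac{40}{711}Y_{B-L}$, in agreement with the matrices in Eq. (4.5) of Ref. [7]. All numerical bounds below hold for both rows. In particular, the Cauchy–Schwarz inequality gives
$$
g^2\le\frac{v\cdot\chi v}{\chi_0-3b^2/(9-3c)}\le\frac{v\cdot\chi v}{57.9},\qquad Y_{B-L}^2\le(27-9c)\,v\cdot\chi v\le21.6\,v\cdot\chi v .
\tag{3.2}
$$

Equation (3.1) shows how $B-L$ arises. Strong washout drives $\mu_k$ to zero, and this leaves $Y_{\Delta_k}=bg$. We now make this precise. From here on $K\ge125$ and $z_1=K^{-1/3}$.

### 3.1 The free energy

The departure from equilibrium satisfies
$$
0\le\nu_0\le\frac1{K^{2/3}-1},\qquad \int_0^\infty|\delta'|\,dz={\cal O}(K^{-2/3}),\qquad J\equiv\int_0^\infty K\gamma\nu_0^2\,dz\le\frac1K .
\tag{3.3}
$$

For the first bound, note that $\delta\ge0$, $n+\delta\le n_0$ and $|n'|/n\le\min(1,z/2)$. Hence $\nu_0\le e^{z^2/4}-1<K^{-2/3}$ for $z\le z_1$. Beyond $z_1$ the bound is preserved by
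$$
\nu_0'=\frac{|n'|}n\big[1-(Kz-1)\nu_0\big].
\tag{3.4}
$$

For the second, $\delta'=D\,(n/Kz-\delta)$ and $n/z$ decreases. So $\delta$ has a single maximum, and $\int|\delta'|=2\max\delta$.

For the third, integrate $(n\nu_0^2/2)'=-K\gamma\nu_0^2+|n'|\nu_0(1+\nu_0/2)$. Since $\nu_0\le1/24$ and $\int\gamma/z^2=3/\pi$, the Cauchy–Schwarz inequality gives $J\le\frac{49}{48}(3J/\pi K)^{1/2}$.

Next we use an H-theorem argument. Define the free energy and a lower bound on its dissipation,
$$
F=\tfrac12\big[n(\nu_2^2+\nu_3^2)+v\cdot\chi v\big],\qquad E=K\gamma\Big[\nu_2^2+\tfrac13u^2+\tfrac13\sum_kP_k\mu_k^2\Big].
$$
In the last four of Eqs. (2.8), replace the source $-aD\delta$ by general sources $s_2,s_3,s_R,s_k$. Suppose that for some functions $j(z),l(z)\ge0$,
$$
\Big|\nu_2s_2+us_3+g(s_3+s_R)+\sum_k\mu_ks_k\Big|\le j\sqrt E+l\sqrt F .
\tag{3.5}
$$
Then, for all $x$, $P_k$ and $K_g$, and any starting point $z_0$,
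$$
\sup_{z\ge z_0}\sqrt F\le\Big[1.1F(z_0)+0.3\int_{z_0}^\infty j^2\Big]^{1/2}+1.1\int_{z_0}^\infty l .
\tag{3.6}
$$

To prove this, differentiate $F$. The terms proportional to $x$ cancel, and the sources contribute the expression in Eq. (3.5). The rest is
$$
-K\gamma\Big[\nu_2^2+\sum_kP_k(u^2+2\Delta_{BF}u\mu_k+2\mu_k^2)\Big]-wg^2+\tfrac12|n'|(\nu_2^2+\nu_3^2).
$$
The first term is at most $-E$, because $|\Delta_{BF}|\le1$. The last term is at most $zF/2$ for $z\le z_1$. For $z\ge z_1$ we use $\nu_3^2\le2u^2+2g^2$, which bounds it by
$$
\frac{3E}{Kz}+|n'|g^2\le0.12\,E+\frac{2|n'|}{57.9}F .
$$
Hence, for a function $\beta(z)\ge0$,
$$
F'\le-0.88E+\beta F+j\sqrt E+l\sqrt F,\qquad \int\beta\le\frac{z_1^2}4+\frac{2n_0}{57.9}<0.053 .
\tag{3.7}
$$
Since $j\sqrt E-0.88E\le j^2/3.52$, Grönwall's inequality gives Eq. (3.6). Integrating Eq. (3.7) also bounds $\int E$ by a constant times the square of the right-hand side of Eq. (3.6).

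### 3.2 The strong washout limit

Let $K\to\infty$ with $\kappa>0$ and $K_g\ge0$ fixed. We take each flavour to be either *strong*, with $P_k$ bounded away from zero, or *weak*, with $K_k=KP_k\ge0$ fixed.

Define reduced variables by $\bar\mu_k=0$ for the strong flavours and
$$
\bar R=(\chi_0+n)\bar g+b\sum_j\bar\mu_j,\qquad \bar Y_k=b\bar g+9\bar\mu_k-c\sum_j\bar\mu_j .
$$
Let them vanish at $z=0$ and obey the $K$-independent equations
$$
\bar R'=p-(\kappa\gamma+w)\bar g,\qquad \bar Y_k'=-2K_k\gamma\bar\mu_k\quad(k\ \text{weak}),
\tag{3.8}
$$
where $p=-n'/n_0=z^2{\cal K}_1/2$ has unit integral. We show that
$$
\eta=\eta_\infty+{\cal O}(K^{-1/2}),\qquad \eta_\infty=\sum_{k=1}^3\bar Y_k(\infty).
\tag{3.9}
$$

*Regularity.* The function $\bar F=\frac12(n\bar g^2+\bar v\cdot\chi\bar v)$ obeys $\bar F'\le p|\bar g|+\frac12|n'|\bar g^2$, so $\bar v$ is bounded. Its derivative is ${\cal O}(z)$ at small $z$.

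At large $z$ we have $\bar g'=-h\,w\bar g+{\cal O}(zn)$ with $h(z)\ge1/(\chi_0+n_0)$. If $K_g>0$, then $w$ grows while $|n'|/n\le1$, so $\bar g={\cal O}(n)$. In all cases, therefore, $\bar v'$, $(n\bar g)'$ and $\gamma\bar v$ are ${\cal O}\big(z(1+z)n\big)$. Any such function $f$ has $\int f^2/\gamma<\infty$.

*Trial solution.* Define $\varphi$ by $\varphi'=D(\delta-\varphi)$ and $\varphi(0)=0$. It satisfies
$$
\int|\varphi'|\le\int|\delta'|,\qquad \int D\varphi^2/n={\cal O}(1/K).
\tag{3.10}
$$
The first relation follows from $|\delta-\varphi|'\le|\delta'|-|\varphi'|$. For the second, integrate
$$
\Big(\frac{\varphi^2}{n}\Big)'\le\frac Dn\Big(\delta^2-\varphi^2+\frac{\varphi^2}{Kz}\Big)
$$
and use Eq. (3.3). The last term is at most $0.04D\varphi^2/n$ above $z_1$. Below $z_1$ it integrates to ${\cal O}(K^{-2})$, since $0\le\varphi\le\max\delta$.

With $S=-axn_0$, take
$$
v=S\bar v,\qquad \rho_3=Sn\bar g,\qquad \rho_2=-a\varphi-x\rho_3 .
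$$
Substituted in Eqs. (2.8), this leaves no residual for the weak flavours. The other residuals are
$$
\begin{aligned}
s_2&=-xS(n\bar g)',\qquad s_k=S\bar Y_k'\quad(k\ \text{strong}),\\
s_3&=axD\varphi+S\Big[(n\bar g)'+\kappa\gamma\bar g+\Delta_{BF}\gamma\sum_{k\ \rm weak}K_k\bar\mu_k\Big],\\
s_3+s_R&=-ax(\delta'+\varphi').
\end{aligned}
$$

*Error.* The difference between the trial and exact solutions is driven by these residuals. It obeys Eq. (3.5) with
$$
j^2=\frac1{K\gamma}\Big(s_2^2+3s_3^2+3\sum_{k\ \rm strong}\frac{s_k^2}{P_k}\Big),\qquad l=|s_3+s_R| .
$$
The preceding estimates give $\int j^2={\cal O}(S^2/K)$ and $\int l={\cal O}(|S|K^{-2/3})$. By Eqs. (3.6) and (3.2), the error in $Y_{B-L}$ is ${\cal O}(|S|K^{-1/2})$ uniformly in $z$. Since $\epsilon=ax\,[1+{\cal O}(1/K)]$, this proves Eq. (3.9).

*Vanishing initial abundance.* In this case Eq. (3.9) holds with $\bar R(0)=-1$ and an error ${\cal O}(K^{-2/7})$. Now $\delta$ has the extra term $-n_0e^{-\tau}$, with $\tau=\int_0^zD$, and by linearity we need only the response to it.

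Subtract $an_0\tau e^{-\tau}$ from $\rho_2$. The remainder is driven by $s_3=-SD\tau e^{-\tau}$, so $F$ and $\int E$ are ${\cal O}(S^2)$. Put $\zeta=K^{-1/7}$. At some $z_0\in[\zeta,2\zeta]$ we must have $E={\cal O}(S^2/\zeta)$. There $\nu_2$, $u$ and the strong $\mu_k$ are ${\cal O}(|S|K^{-2/7})$.

To the same accuracy, the weak $Y_{\Delta_k}$ vanish at $z_0$, and Eq. (2.9) gives $Y_R+\rho_3=-S$. The source is exponentially small beyond $z_0$. The error estimate above, started at $z_0$, completes the argument.

## 4. Results

The Bessel integrals we need are $\int z^3{\cal K}_1=3\pi/2$, $\int z^5{\cal K}_1{\cal K}_2=315\pi^2/1024$ and $\int z^3{\cal K}_1^2=2/3$ [18]. They give
$$
\int_0^\infty\gamma=\frac9\pi,\qquad I\equiv\int_0^\infty dz\,p(z)\int_z^\infty\gamma=\frac9\pi-\frac{945}{1024}\simeq1.942 .
$$

**Three strong flavours.** For $K_g=0$, Eq. (3.8) integrates to
$$
\eta_\infty=\frac{3b}{\chi_0}\int_0^\infty dz\,p(z)\exp\Big[-\kappa\int_z^\infty\frac{\gamma}{\chi_0+n}\Big]\ \ge\ \frac{3b}{\chi_0}\,e^{-I\kappa/\chi_0}\ \ge\ 0.17\,e^{-\kappa/33}.
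\tag{4.1}
$$
The first inequality is Jensen's. The efficiency depends neither on $K$ nor on $\Delta_{BF}$. At $\kappa=\chi_0/2I\simeq17$ it exceeds $0.10$, and
$$
|Y_{B-L}(\infty)|\ge\big[0.52+{\cal O}(K^{-1/2})\big]\frac{|a|}{\sqrt K}\qquad\text{for}\quad B\simeq4\sqrt{\Gamma H(M)} .
\tag{4.2}
$$
This value of $B$ lies parametrically below the usual resonance $B=\Gamma/2$.

For vanishing initial abundance one subtracts $(3b/\chi_0)\exp[-\kappa\int_0^\infty\gamma/(\chi_0+n)]$ from Eq. (4.1). The result is positive for every $\kappa>0$, and exceeds $0.02$ at $\kappa=30$.

**Weakly coupled flavours.** For $K_g>0$ the $R$ charge is eventually erased, so $\bar g(\infty)=0$. Then $\eta_\infty=0$ both for three strong flavours and in the one-flavour case $P=(0,0,1)$. A weak flavour behaves differently. It acquires an asymmetry from $R$ at $z$ of a few, and then decouples.

Take $r=1$ or $2$ weak flavours with a common $K_k=K_w>0$. Define
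$$
c_r=9-rc,\qquad \lambda=2K_w/c_r,\qquad d=(\chi_0+n)c_r-rb^2 .
$$
Equation (3.8) becomes
$$
\bar R'=p-(\kappa\gamma+w)\frac{c_r\bar R-rb\bar Y}{d},\qquad \bar Y'=2K_w\gamma\,\frac{b\bar R-(\chi_0+n)\bar Y}{d},
$$
and $\eta_\infty=r(9-3c)\bar Y(\infty)/c_r$.

The source and the off-diagonal coefficients are non-negative, so $\bar R,\bar Y\ge0$. Dropping $\bar Y$ from the first equation therefore gives a lower bound. The tabulated constants satisfy
$$
d\le\chi_0c_r,\qquad \frac{c_r}d\le\frac{1.1}{\chi_0},\qquad \frac{\chi_0+n}d\le\frac{1.1}{c_r}.
$$
Integrating the two equations in turn, we obtain
$$
\eta_\infty\ge\frac{r(9-3c)\,b}{c_r\chi_0}\,\lambda\,\exp\Big[-\frac{9.9}{\pi}\max\Big(\lambda,\frac\kappa{\chi_0}\Big)\Big]\,\Phi(1.1K_g)>0,
\tag{4.3}
$$
where
$$
\Phi(\xi)=\int_0^\infty dz\,\gamma(z)\int_0^zdt\,p(t)\,e^{-\xi(z^3-t^3)/3}.
$$
This function has $\Phi(0)=I$, and $\Phi(\xi)\simeq2/(\pi^2\xi)$ at large $\xi$. Choosing $\lambda=\pi/9.9$, which means $P_km_{\rm eff}\simeq10^{-3}$ eV, gives
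$$
\eta_\infty\ge0.005\,r\,\Phi(1.1K_g)\qquad(\kappa\le20).
\tag{4.4}
$$
Thus for every $K_g>0$ the flavoured efficiency stays finite while the one-flavour efficiency tends to zero. The flavour enhancement is unbounded, even with universal soft terms.

**Upper bound.** Apply Eq. (3.6) to Eqs. (2.8) themselves, with $j=|a|\sqrt{K\gamma}\,\nu_0$ and $l=0$. Equation (3.3) gives $F\le0.3a^2/K$, and Eq. (3.2) then gives
$$
|Y_{B-L}|\le3.6\,\frac{|a|}{\sqrt K}.
\tag{4.5}
$$
This holds for all $K\ge125$ and all $B$, $P_k$ and $K_g$. Together with Eqs. (4.2) and (4.4), it shows that the maximal asymmetry scales exactly as $K^{-1/2}$ at every fixed $K_g$. For $K_g=0$ the coefficient is determined to within a factor of seven.

**Comparison with the mass-eigenstate equations.** With the replacement (2.10), the same flavour patterns give, for every $B$,
$$
Y_{B-L}(\infty)={\cal O}(\bar\epsilon/K).
\tag{4.6}
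$$
To see this, let $q$ be the norm of the weak $Y_{\Delta_k}$. Let $f$ be the norm of $(g,\mu_{\rm strong})$ defined by the Schur complement of the weak block of $\chi$. For large $K$, the last two of Eqs. (2.8) give
$$
f'\le-c_0K\gamma f+C\gamma\,(K|\bar\epsilon|\nu_0+q),\qquad q'\le C\gamma\,(f+q+|\bar\epsilon|\nu_0),
$$
with positive constants $c_0$ and $C$ independent of $K$.

Since $\int K\gamma\nu_0=n_0$, the first inequality bounds $K\int_0^z\gamma f$ by a constant times $|\bar\epsilon|+\int_0^z\gamma q$. The second then gives $q={\cal O}(\bar\epsilon/K)$ by Grönwall's inequality. By Eq. (3.4), $\nu_0={\cal O}(1/K)$ for $z\ge1$. The first inequality therefore gives $f(\infty)={\cal O}(\bar\epsilon/K)$, since earlier contributions are exponentially damped. The case $g\equiv0$ follows by deleting $g$.

At equal parameters, our asymmetry thus exceeds the mass-eigenstate one by a factor that grows at least as $K$. If each is maximized over $B$, the factor still grows at least as $\sqrt K$.

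For orientation, take $K=10^3$ ($m_{\rm eff}\simeq0.8$ eV) and slow higgsino mixing. The first two rows below are only estimates. They evaluate the quasi-static solution, at resonance, at the time $z_f$ when the washout rate per unit $z$ falls to one, with $\Delta_{BF}\simeq2e^{-z/2}$. The last row is the leading term of Eq. (4.2).

| Treatment | $\lvert Y_{B-L}/a\rvert$ | Value |
|---|---|---|
| Unflavoured, $g=0$ | $2\Delta_{BF}/Kz_f$, $z_f\simeq12$ | $\sim7\times10^{-7}$ |
| R-genesis, $K_g=0$ | $3b/Kz_f$, $z_f\simeq7.6$ | $\sim1.5\times10^{-3}$ |
| With coherence, $K_g=0$ | $\ge0.52/\sqrt K$ | $\gtrsim1.6\times10^{-2}$ |

The gain is about $2\times10^4$ over the unflavoured result, and about ten over R-genesis.

Equation (4.2) reaches the observed ratio $8.8\times10^{-11}$ for $|a|\simeq3\times10^{-7}\sqrt K$. An example is $K=10^3$, $M=10^9$ GeV, $|{\rm Im}A|\simeq9$ TeV and $B\simeq270$ GeV. Here gaugino masses must remain negligible until the singlets decouple, which needs roughly $T_g\lesssim M/15$. The hierarchy $B\ll|A|$ is not removed.

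Our proofs concern Eqs. (2.8) with constant $\chi$. We have omitted $\Delta L=1$ scatterings and thermal corrections to the total width and the loop. These conserve $R$ in the absence of soft terms, so they cannot restore a $B$-independent washout of strength $K$, but they will change the numerical coefficients. We have also neglected slepton flavour mixing and off-shell $\Delta L=2$ processes. Finally, the large-$K$ formulae require $|A|/M\ll x$, and charged-lepton Yukawa rates faster than the inverse decays [19].

To summarize, soft leptogenesis produces an $R$ charge whose washout by sneutrinos is governed by $B^2/\Gamma H$ when $B\ll\Gamma$. Fast inverse decays convert this charge into $B-L$, and a weakly coupled flavour retains part of it after gaugino masses have erased $R$. The efficiency then stays finite at strong washout, so the ${\cal O}(30)$ enhancement of Ref. [6] is replaced by one that grows without bound with $m_{\rm eff}$. The largest attainable asymmetry falls only as $m_{\rm eff}^{-1/2}$, and for thermal initial abundance this exponent is optimal.
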